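\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cd}{{\cdot}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title[Minimal sets of parabolic equations on the circle]{The embedding problem for minimal sets of almost periodic parabolic equations on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This paper settles the embedding problem for the minimal sets of scalar parabolic equations on the circle with almost periodic time dependence. With no stability or spectral assumption, every minimal set is shown to embed in a forced planar flow over a residual subset of the hull, and in an almost automorphically forced circle flow if the reaction term does not depend on the space variable. Limit periodic equations are then constructed for which no planar embedding over the whole hull exists.
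\end{abstract}
\keywords{Topological dynamics, skew-product semiflows, minimal sets, zero number, almost automorphy, Poincar\'e--Bendixson theory}
\subjclass[2020]{35K58, 35B15, 37B05, 37B55, 34K14}
\maketitle

\section{Introduction}\label{sec-intro}\noindent
This paper deals with the minimal sets of the skew-product semiflows induced by the scalar parabolic equations
\begin{equation}\label{family}
u_t=u_{xx}+f(\w\cd t,x,u,u_x)\,,\qquad x\in S^1=\R/2\pi\Z\,,
\end{equation}
where $(t,\w)\mapsto\w\cd t$ is a minimal flow on a compact metric space $\W$. The main example of $\W$ is the hull of a reaction term which is almost periodic in time. The omega-limit set of each bounded solution contains a minimal set, and the solutions in minimal sets take the place of the equilibria and periodic orbits of an autonomous equation.

For autonomous equations, Fiedler and Mallet-Paret~\cite{fmp} proved a Poincar\'e--Bendixson theorem and showed that $u\mapsto(u(x_0),u_x(x_0))$ embeds every omega-limit set in the plane. Tere\v{s}\v{c}\'ak~\cite{ter} extended the embedding to time-periodic equations. When $f$ does not depend on $x$, the long-term dynamics reduces to rotations of a profile: see Angenent and Fiedler~\cite{anfi} for the autonomous case and Sandstede and Fiedler~\cite{safi} for the periodic one.

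The problem that concerns us is whether the minimal sets of almost periodic equations admit analogous embeddings, in $\W\times\R^2$ in general and in $\W\times S^1$ when $f$ does not depend on $x$. With separated boundary conditions, Shen and Yi~\cite{shyi95} proved that every minimal set is an almost 1-cover of $\W$. On the circle, the problem has been studied by Shen et al.~\cite{swz16,swz19,swz20}, and the strongest results that we know are those in~\cite{swz20}. For a general $f$, they embed a minimal set in $\W\times\R^2$ over a residual subset of $\W$, provided that it is stable or linearly stable. For $f$ independent of $x$, they reduce a minimal set to an almost 1-cover or to a forced circle flow if its center space has dimension at most one, or if it has dimension two and the unstable space has odd dimension, or if $f$ is even in $u_x$. To our knowledge, the remaining cases have been open.

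We remove all of these restrictions. Every minimal set embeds in $\W\times\R^2$ over the residual set of continuity points of its fibers (Theorem~\ref{th-plane}). If $f$ does not depend on $x$, then over that set it consists of waves with an almost automorphic profile and an almost automorphic speed (Theorem~\ref{th-circle}). We also prove that the planar embedding over the whole of $\W$ is false in general: for each $k$ there is an almost periodic equation $u_t=u_{xx}-u^2+h(t,x)$ with a minimal set one of whose fibers does not embed in $\R^k$ (Theorem~\ref{th-example}). Omega-limit sets which are not minimal are not considered here.

The difficulty is to exclude a drop in the number of zeros of the difference of two solutions in a minimal set. With period $T$, one approximates the pair by a recurrent pair $(u(\cdot),u(\cdot+kT))$. With aperiodic forcing, a time translate of a solution solves a different equation, so that these pairs are not available. Poincar\'e's recurrence theorem does not suffice either, since the invariant measures may charge only a small part of each fiber.

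Our argument bears some resemblance to the treatment of triangular monotone systems in Obaya and Sanz~\cite{obsa}, which builds on Novo et al.~\cite{nnos}. There, a continuous separation provides a dominant positive direction in each diagonal block. Positivity is then passed from one block to another through a coefficient which need only be positive at one point of a minimal set, because it then acts on every orbit in a bounded time. We consider a triangular system whose first block transports positive measures along the fibers, and whose second block records the visits of pairs of orbits to a given open set. The first block has no continuous separation in general, and we work with a bundle of convex sets of measures due to Glasner~\cite{glas}. The way in which we combine a finite covering with the continuity of the fibers comes from the proof that open proximal extensions are weakly mixing (see van der Woude~\cite{woud}).

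The paper is arranged as follows. Section~\ref{sec-prelim} fixes the terminology. In Section~\ref{sec-pairs} we prove that, in the fibered product of two minimal flows, all the pairs over a residual set are non-wandering. Section~\ref{sec-embed} derives the embedding theorems, together with a version for delay equations with monotone feedback. Section~\ref{sec-example} contains the counterexample. It is built by periodic approximation, in the manner of Million\v{s}\v{c}ikov's construction for planar linear systems (see Johnson~\cite{john}), with a repeller of large Morse index.

\section{Some preliminary notions}\label{sec-prelim}\noindent
This section collects the notions of topological dynamics needed later; see Shen and Yi~\cite{shyi98} for details. All flows are continuous and are written $(t,\xi)\mapsto\xi\cd t$.

A flow on a compact metric space is {\em minimal\/} if all of its orbits are dense. From now on $\W$ is a fixed minimal flow. It is {\em almost periodic\/} if it is also equicontinuous, and in that case $\w\cd t_n\to\w'$ implies $\w'\cd(-t_n)\to\w$. A continuous function $g$ on $\R$ is {\em almost automorphic\/} if every real sequence has a subsequence $(t_n)$ such that $g(t+t_n)\to\tilde g(t)$ and $\tilde g(t-t_n)\to g(t)$ for all $t$, for some function $\tilde g$.

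A {\em minimal extension\/} of $\W$ is a minimal flow $M$ with a continuous map $\pi:M\to\W$ such that $\pi(\xi\cd t)=\pi(\xi)\cd t$. The {\em fibers\/} $M_\w=\pi^{-1}(\w)$ are nonempty and depend upper semicontinuously on $\w$. Hence the invariant set
\[
\W(M)=\{\w\in\W\mid \w'\mapsto M_{\w'}\text{ is continuous at $\w$ in the Hausdorff metric}\}
\]
is residual. We call $M$ an {\em almost\/ $1$-cover\/} if its fibers over a residual set are singletons. The {\em fibered product\/} of two minimal extensions is the compact flow
\[
M\times_\W M'=\{(\xi,\eta)\in M\times M'\mid \pi(\xi)=\pi(\eta)\}\,.
\]
A point of a flow is {\em non-wandering\/} if each of its neighborhoods $O$ satisfies $O\cd t\cap O\neq\emptyset$ for arbitrarily large values of $t$.

Given a Banach space $X$, we consider continuous local {\em skew-product semiflows\/} $\tau(t,\w,\varphi)=(\w\cd t,u(t,\w,\varphi))$ on $\W\times X$. A {\em minimal set\/} is a nonempty compact positively invariant set $M$ which is minimal with these properties. In our applications the maps $\tau(t,\cdot)$ are injective, so that $\tau$ extends to a flow on $M$ and $M$ is a minimal extension of $\W$. We then regard $M_\w$ as a subset of $X$.

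\begin{definition}
Let $Y$ be a metric space and let $\W'\subset\W$ be invariant. A minimal set $M$ {\em embeds in $\W\times Y$ over\/} $\W'$ if some map $(\w,\varphi)\mapsto(\w,\chi(\w,\varphi))$ is a homeomorphism from $M\cap(\W'\times X)$ onto a subset of $\W'\times Y$. The embedding is {\em residual\/} if $\W'$ is residual, and {\em global\/} if $\W'=\W$.
\end{definition}

Such a map conjugates the flow over $\W'$ to a skew-product flow on its image. If $\chi$ is continuous on all of $M$, it suffices to check that $\chi$ is injective on $M_\w$ for each $\w\in\W'$: the continuity of the inverse follows from the compactness of $M$.

\section{Non-wandering pairs over a minimal flow}\label{sec-pairs}\noindent
In this section $M$ and $M'$ are two minimal extensions of $\W$, possibly equal.

Let $\mathcal P$ be the set of Borel probability measures on $M'$ which are concentrated on a single fiber. With the weak$^*$ topology it is a compact metrizable space, and it projects continuously onto $\W$. We write $\nu(\psi)=\int\psi\,d\nu$, and we define a flow on $\mathcal P$ by $(\nu\cd t)(\psi)=\int\psi(\eta\cd t)\,d\nu(\eta)$. For $D\subset\mathcal P$, the set of measures in $D$ which are concentrated on $M'_\w$ is denoted by $D_\w$.

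The next result supplies a bundle of convex sets of measures. The construction is that of Glasner~\cite{glas}, and we include its short proof.

\begin{proposition}\label{prop-bundle}
There is a compact invariant set $\cC\subset\mathcal P$, with nonempty convex fibers $\cC_\w$, such that:
\begin{itemize}
\item[(i)] the omega-limit set of any $\nu\in\cC$ contains all the extreme points of all the fibers of $\cC$;
\item[(ii)] for each nonempty open set $V\subset M'$ there is a nonempty open set $W\subset\pi(V)$ such that, for every $\w\in W$, some $\nu\in\cC_\w$ satisfies $\nu(V)>0$.
\end{itemize}
\end{proposition}
\begin{proof}
By Zorn's lemma, there is a set $\cC$ which is minimal for inclusion among the nonempty compact invariant subsets of $\mathcal P$ with convex fibers. No fiber is empty, because $\W$ is minimal.

(i) Let $D\subset\cC$ be nonempty, compact and invariant, and let $\widehat D$ be the union of the closed convex hulls of the sets $D_\w$. The probability measures on $D$ which are concentrated on a single fiber form a compact set, and $\widehat D$ is its image under the barycenter map. Thus $\widehat D$ is compact. It is also invariant, contained in $\cC$, and has convex fibers, so that $\widehat D=\cC$. By Milman's converse of the Krein--Milman theorem, $D_\w$ contains the extreme points of $\cC_\w$ for every $\w$. This applies in particular to omega-limit sets.

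(ii) Take a continuous function $\psi\geq0$ with $\{\psi>0\}=V$. Since $M'$ is minimal, there are $t_1,\ldots,t_k$ and $\varepsilon>0$ with $\sum_j\psi(\eta\cd t_j)\geq k\varepsilon$ for all $\eta\in M'$. Hence each $\nu\in\cC$ satisfies $(\nu\cd t_j)(\psi)\geq\varepsilon$ for some $j$. Therefore finitely many translates of the closed set $\{\w\mid\nu(\psi)\geq\varepsilon\text{ for some }\nu\in\cC_\w\}$ cover $\W$. This set then has a nonempty interior, which we take as $W$.
\end{proof}

\begin{theorem}\label{th-pairs}
If $\w\in\W(M)$, then every pair in $M_\w\times M'_\w$ is non-wandering in $M\times_\W M'$.
\end{theorem}
\begin{proof}
Suppose that some pair in $M_\w\times M'_\w$ is wandering. Then its components have open neighborhoods $U_0\subset M$ and $V_0\subset M'$ such that, for a certain $T_*>0$ and for all $(\xi,\eta)\in M\times_\W M'$,
\begin{equation}\label{wander}
\operatorname{diam}\{t\in\R\mid \xi\cd t\in U_0,\ \eta\cd t\in V_0\}\leq T_*\,.
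\end{equation}
Since $\w\in\W(M)$, the set $\pi(U_0)$ contains an open neighborhood $W_0$ of $\w$. Put $V=V_0\cap\pi^{-1}(W_0)$, take $W\subset\pi(V)\subset W_0$ as in Proposition~\ref{prop-bundle}~(ii), and put $U=U_0\cap\pi^{-1}(W)$. Both $U$ and $V$ are open and nonempty. Choose continuous functions $\phi:M\to[0,1]$ and $\psi:M'\to[0,1]$ with $\{\phi>0\}=U$ and $\{\psi>0\}=V$.

Over the orbit of $\xi\in M$ we consider the triangular system formed by the transport $\nu\mapsto\nu\cd t$ and the scalar equation $y'=\phi(\xi\cd t)\,(\nu\cd t)(\psi)$. The increment of $y$ on $[-T,T]$ is
\[
G_T(\xi,\nu)=\int_{-T}^{T}\phi(\xi\cd t)\,(\nu\cd t)(\psi)\,dt\,,
\]
which is continuous in $(\xi,\nu)$, affine in $\nu$ and nondecreasing in $T$. By~\eqref{wander} and Fubini's theorem,
\[
S:=\sup\{G_T(\xi,\nu)\mid T>0,\ \w'\in\W(M),\ \xi\in M_{\w'},\ \nu\in\cC_{\w'}\}\leq T_*\,.
\]

First, we find a measure for which all the points of $M_\w$ have a positive increment. Given $\xi\in M_\w$, by minimality there is a $t$ with $\xi\cd t\in U$. Then $\w\cd t\in W$, so that some $\nu\in\cC_\w$ satisfies $(\nu\cd t)(V)>0$. Consequently $G_{|t|+1}(\cdot,\nu)>0$ near $\xi$. Cover $M_\w$ with finitely many of these neighborhoods and let $\nu_0\in\cC_\w$ be the average of the corresponding measures. There are then $T_0>0$ and $c>0$ with
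\begin{equation}\label{gain}
G_{T_0}(\xi,\nu_0)\geq c\quad\text{for every }\xi\in M_\w\,.
\end{equation}

Second, we add an almost maximal increment at a later time. Choose $\w^*\in\W(M)$, $\xi^*\in M_{\w^*}$, $\nu^*\in\cC_{\w^*}$ and $T>0$ with $G_T(\xi^*,\nu^*)>S-c$. A continuous affine function on a compact convex set attains its maximum at an extreme point, so that we may assume that $\nu^*$ is an extreme point of $\cC_{\w^*}$. By Proposition~\ref{prop-bundle}~(i), there are $t_n\to\infty$ with $\nu_0\cd t_n\to\nu^*$, and in particular $\w\cd t_n\to\w^*$. Since $\w^*\in\W(M)$ and $M_{\w\cd t_n}=M_\w\cd t_n$, we can choose $\xi_n\in M_\w$ with $\xi_n\cd t_n\to\xi^*$. For large $n$ the intervals $[-T_0,T_0]$ and $[t_n-T,t_n+T]$ are disjoint, and~\eqref{gain} yields
\[
G_{t_n+T}(\xi_n,\nu_0)\geq G_{T_0}(\xi_n,\nu_0)+G_T(\xi_n\cd t_n,\nu_0\cd t_n)>c+(S-c)=S\,.
\]
This contradicts the definition of $S$.
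\end{proof}

We shall use the theorem through the following consequence.

\begin{proposition}\label{prop-lyap}
Let $O\subset M\times_\W M'$ be open and invariant, and let $N:O\to\R$ be nonincreasing along the orbits. Take $q\in O$ over a point of $\W(M)$, and $t_1<t_2$. If $N$ is lower semicontinuous at $q\cd t_1$ and upper semicontinuous at $q\cd t_2$, then $N(q\cd t_1)=N(q\cd t_2)$.
\end{proposition}
\begin{proof}
Otherwise there are a number $k$ and a neighborhood $O'\subset O$ of $q$ such that $N(q'\cd t_1)>k>N(q'\cd t_2)$ for all $q'\in O'$. Theorem~\ref{th-pairs} gives $q'\in O'$ and $t>t_2-t_1$ with $q'\cd t\in O'$. Then $N(q'\cd(t+t_1))>k>N(q'\cd t_2)$, although $t+t_1>t_2$.
\end{proof}

\section{Residual embeddings of the minimal sets}\label{sec-embed}\noindent
In this section we return to the family~\eqref{family}, for a map $f:\W\times S^1\times\R^2\to\R$ which satisfies the following condition:
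\begin{itemize}
\item[(C)] For each $\w$, the map $(t,x,u,p)\mapsto f(\w\cd t,x,u,p)$ is of class $C^2$. Its values and its derivatives up to order two at $t=0$ are continuous on $\W\times S^1\times\R^2$.
\end{itemize}
This holds on the hull of a $C^2$ reaction term which is uniformly almost periodic in $t$ together with its derivatives up to order two.

The solutions $u(t,\w,\varphi)$ define a local skew-product semiflow on $\W\times X$, with $X=C^1(S^1)$, whose bounded semiorbits are relatively compact (see Lunardi~\cite{luna}). By the Schauder estimates, $u_{xt}$ and $u_{xxx}$ are bounded and H\"older continuous, uniformly for the solutions in a minimal set $M$. Hence $M$ is compact in $\W\times C^3(S^1)$, and the two topologies agree on it.

Let $z(\varphi)$ be the number of zeros of $\varphi\in X$. It is locally constant at the functions which have only simple zeros. The difference of two solutions of~\eqref{family} solves a linear equation $w_t=w_{xx}+b\,w_x+c\,w$ with $b$, $b_t$, $b_x$ and $c$ locally bounded. For a nontrivial solution of such an equation on an open time interval, Angenent~\cite{ange} proved:
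\begin{itemize}
\item[(Z1)] $z(w(t))$ is finite and nonincreasing in $t$;
\item[(Z2)] if $w(t_0)$ has a multiple zero and $t_1<t_0<t_2$, then $z(w(t_1))>z(w(t_2))$.
\end{itemize}
In particular, the times with a multiple zero are isolated, and the maps $\tau(t,\cdot)$ are injective.

\subsection{The case of a general reaction term}
\begin{theorem}\label{th-plane}
Assume condition {\rm(C)}. Then:
\begin{itemize}
\item[(i)] Let $M$ and $M'$ be minimal sets, possibly equal, and let $\w\in\W(M)$. If $\varphi\in M_\w$ and $\tilde\varphi\in M'_\w$ are different, then $u(t,\w,\varphi)-u(t,\w,\tilde\varphi)$ has only simple zeros for every $t\in\R$, and their number does not depend on $t$.
\item[(ii)] For every minimal set $M$ and every $x_0\in S^1$, the map
\[
(\w,\varphi)\mapsto(\w,\varphi(x_0),\varphi'(x_0))
\]
embeds $M$ in $\W\times\R^2$ over the residual set $\W(M)$.
\item[(iii)] There is a residual invariant set $\W_0$, depending only on $f$, such that the conclusion of {\rm(i)} holds for all $\w\in\W_0$ and all minimal sets $M$ and $M'$.
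\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $O$ be the set of pairs of different points in $M\times_\W M'$, and let $N$ be the number of zeros of their difference. Write $w(t)=u(t,\w,\varphi)-u(t,\w,\tilde\varphi)$. Given $t_0$, take $t_1<t_0<t_2$ such that $w(t_1)$ and $w(t_2)$ have only simple zeros. Then $N$ is continuous at the corresponding two pairs, and Proposition~\ref{prop-lyap} gives $z(w(t_1))=z(w(t_2))$. By (Z2), $w(t_0)$ has no multiple zero. As $t_0$ is arbitrary, $z(w(t))$ is constant.

(ii) The map is continuous on $M$, and by (i) it is injective over $\W(M)$.

(iii) Let $\mathcal R$ be the union of all the minimal sets. It is a separable metric space, so that there are minimal sets $M^1,M^2,\ldots$ whose union is dense in it. For each $B$ in a countable base of $\mathcal R$, put $W_B=\bigcup_k\Int\pi(B\cap M^k)$. If an open set $W$ meets $\pi(B)$, then $B\cap\pi^{-1}(W)$ meets some $M^k$, and Proposition~\ref{prop-bundle}~(ii) shows that $W$ meets $W_B$. Thus $\pi(B)\subset\overline{W_B}$. The set
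\[
\W_1=\bigcap_k\W(M^k)\setminus\bigcup_B\partial W_B
\]
is therefore residual, and $\bigcup_kM^k_\w$ is dense in $\mathcal R_\w$ for each $\w\in\W_1$.

Let $\W_0$ be the set of all $\w$ for which the required conclusion holds. It is invariant, and it suffices to show that it contains every $\w$ such that $\w\cd(-j)\in\W_1$ for all integers $j\geq1$. Suppose that the difference of two distinct solutions in minimal sets over such an $\w$ has a multiple zero. Then there are times $t_1<t_2$ at which it has only simple zeros, and fewer of them at $t_2$ than at $t_1$. Take $j$ with $-j<t_1$, and replace the first solution at time $-j$ by a nearby point of some $M^k_{\w\cd(-j)}$. The numbers of zeros at $t_1$ and $t_2$ do not change, which contradicts (i).
\end{proof}

In particular, the embedding is global whenever the fibers of $M$ vary continuously on all of $\W$.

\subsection{The case of a reaction term independent of the space variable}
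When $f=f(\w,u,p)$, the rotations $(\rho_a\varphi)(x)=\varphi(x+a)$ commute with the semiflow. Hence, if $M$ is a minimal set, so is $\rho_aM$, and $\W(\rho_aM)=\W(M)$.

\begin{theorem}\label{th-circle}
Assume that $f$ satisfies {\rm(C)} and does not depend on $x$, and let $M$ be a minimal set. Then:
\begin{itemize}
\item[(i)] For $\w\in\W(M)$, all the elements of $M_\w$ are rotations of one another. If some element of $M$ is spatially constant, then all of them are, and $M$ is an almost $1$-cover.
\item[(ii)] Otherwise, all the elements of $M$ have the same least spatial period $L$, and a map $(\w,\varphi)\mapsto(\w,\theta(\w,\varphi))$ embeds $M$ in $\W\times(\R/L\Z)$ over $\W(M)$. There are bounded continuous maps $\Phi:\W(M)\to C^3(S^1)$ and $g:\W(M)\to\R$ such that, for $\w\in\W(M)$, $\varphi\in M_\w$ and $\theta(t)=\theta(\tau(t,\w,\varphi))$,
\[
u(t,\w,\varphi)(x)=\Phi(\w\cd t)\big(x-\theta(t)\big)\,,\qquad \theta'(t)=g(\w\cd t)\,.
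\]
\item[(iii)] If $\W$ is almost periodic, then in {\rm(ii)} the maps $t\mapsto\Phi(\w\cd t)$ and $t\mapsto g(\w\cd t)$ are almost automorphic for every $\w\in\W(M)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $\w\in\W(M)$. If $\varphi,\tilde\varphi\in M_\w$ have the same maximum, attained at $a$ and $b$ respectively, then $\rho_a\varphi-\rho_b\tilde\varphi$ has a multiple zero at $0$. By Theorem~\ref{th-plane}~(i),
\begin{equation}\label{samemax}
\rho_a\varphi=\rho_b\tilde\varphi\,.
\end{equation}
Since $\W(M)$ is invariant, the difference of the maxima of two solutions starting in $M_\w$ is therefore either identically zero or never zero.

Put $\mu(\w')=\max\{\varphi(x)\mid\varphi\in M_{\w'},\ x\in S^1\}$, which is continuous at $\w$, and take $\varphi\in M_\w$ with $\max\varphi=\mu(\w)$. By the previous remark, $\max u(t,\w,\varphi)=\mu(\w\cd t)$ for all $t$. For any $\tilde\varphi\in M_\w$ there are $t_n$ with $\tau(t_n,\w,\varphi)\to(\w,\tilde\varphi)$, so that $\max\tilde\varphi=\lim\mu(\w\cd t_n)=\mu(\w)$. Hence~\eqref{samemax} applies to $\varphi$ and $\tilde\varphi$. Finally, the points of $M$ fixed by a given rotation form a closed invariant set, which is either empty or $M$. This proves the rest of (i), as well as the assertion on $L$ in (ii).

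(ii) Along each solution in $M$, the derivative $u_x$ is a nontrivial solution of the linearized equation, to which (Z1) and (Z2) apply. The solution is recurrent in the $C^2$ topology, so that $z(u_x(t))$ cannot drop. Thus all the critical points of all the elements of $M$ are nondegenerate. Consider the set
\[
\Gamma=\{(\w,\rho_a\varphi)\mid(\w,\varphi)\in M,\ \varphi(a)=\max\varphi\}\,,
\]
which is compact in $\W\times C^3(S^1)$, and the continuous function on it given by
\[
\hat g(\w,\psi)=-\frac{\psi'''(0)}{\psi''(0)}-f_p(\w,\psi(0),0)\,.
\]
By~\eqref{samemax}, for $\w\in\W(M)$ the fiber $\Gamma_\w$ is a single function $\Phi(\w)$, and each $\varphi\in M_\w$ attains its maximum at a single point $\theta(\w,\varphi)$ of $\R/L\Z$. By compactness, $\Phi$ and $\theta$ are continuous over $\W(M)$, and so is $g(\w)=\hat g(\w,\Phi(\w))$. The relation $\varphi=\rho_{-\theta(\w,\varphi)}\Phi(\w)$ provides the continuous inverse of the embedding and the formula for $u$. The implicit function theorem, applied to $u_x(t,\theta(t))=0$, gives $\theta'=-u_{xt}/u_{xx}$. This equals $g(\w\cd t)$, because $u_{xt}=u_{xxx}+f_p\,u_{xx}$ at a critical point.

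(iii) As $g$ is bounded, $t\mapsto\Phi(\w\cd t)=\rho_{\theta(t)}u(t,\w,\varphi)$ is uniformly continuous with values in a compact subset of $C^3(S^1)$. Hence any real sequence has a subsequence $(t_n)$ such that $\w\cd t_n\to\w'$ and $\Phi(\w\cd(t+t_n))\to\Psi(t)$ for all $t$, where $(\w'\cd t,\Psi(t))\in\Gamma$. By almost periodicity, $\w'\cd(t-t_n)\to\w\cd t$. Since $\Gamma_{\w\cd t}$ is a singleton, $\Psi(t-t_n)\to\Phi(\w\cd t)$. The assertion on $g$ follows from the continuity of $\hat g$.
\end{proof}

\subsection{The case of delay equations with monotone feedback}
The same method applies to the family
\begin{equation}\label{delay}
y'(t)=F(\w\cd t,y(t),y(t-1))\,,
\end{equation}
where $F(\w,y,\tilde y)$, $F_y$ and $F_{\tilde y}$ are continuous and $F_{\tilde y}$ never vanishes. The state space is $C([-1,0])$, with $y_t(s)=y(t+s)$, and backward continuations are unique. In the autonomous case the planar embedding is due to Mallet-Paret and Sell~\cite{mps2}.

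The difference of two distinct entire solutions satisfies $w'(t)=a(t)\,w(t)+b(t)\,w(t-1)$, with $b$ of one strict sign. Let $V(w_t)$ be the number of sign changes of $w_t$, rounded up to an even number if $b>0$ and to an odd number if $b<0$. We use the following facts from Mallet-Paret and Sell~\cite{mps1}. The function $V$ is lower semicontinuous, and $V(w_t)$ is nonincreasing in $t$. If $V(w_t)$ is finite and $w(t)=w(t-1)=0$, then $V(w_t)<V(w_{t-4})$. If $V(w_t)=V(w_{t-4})$ is finite, then $V$ is constant on a $C^1$ neighborhood of $w_t$.

\begin{theorem}\label{th-delay}
For every minimal set $M$ of~\eqref{delay}, the map $(\w,\varphi)\mapsto(\w,\varphi(0),\varphi(-1))$ embeds $M$ in $\W\times\R^2$ over $\W(M)$.
\end{theorem}
\begin{proof}
Let $w$ be the difference of two distinct solutions starting in the same fiber of $M$. Then $w$, $a$ and $b$ are bounded. Suppose that the zeros of $w$ accumulate at some $t_0$. By Rolle's theorem, applied to $w(t)\exp(-\int_0^ta)$, they also accumulate at $t_0-1$, and so on. The functions $w^k(s)=w(t_0-k+s)$, for $s\in[0,1]$ and $k\geq0$, then vanish at $0$ and satisfy $|w^k(s)|\leq C\int_0^s|w^{k+1}|$. It follows that $|w^k|\leq C^j\sup|w|/j!$ for all $j$, so that $w\equiv0$, which is absurd. Hence $V(w_t)$ is always finite.

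Suppose now that the fiber lies over $\W(M)$ and that $w(0)=w(-1)=0$. Take $t_2>0$ so large that $V(w_{t_2})=V(w_{t_2-4})$. On $M$ the $C^0$ and $C^1$ topologies agree, and so Proposition~\ref{prop-lyap} gives $V(w_{-4})=V(w_{t_2})$. This contradicts $V(w_0)<V(w_{-4})$.
\end{proof}

\section{Minimal sets without a global embedding}\label{sec-example}\noindent
In this section we show that $\W(M)$ cannot be replaced by $\W$ in Theorem~\ref{th-plane}~(ii), whichever map is used. We fix an integer $m\geq1$ and work with the equations
\begin{equation}\label{riccati}
\cN(u):=u_t-u_{xx}+u^2=h(t,x)\,,\qquad x\in S^1.
\end{equation}
We denote by $\|u\|_{[s]}$ the norm of $u$ in $C^2([s,s+1]\times S^1)$.

A smooth function $r(t,x)$ with period $T$ in $t$ solves~\eqref{riccati} for $h=\cN(r)$, and $r(0)$ is a fixed point of the solution map $P$ from time $0$ to time $T$. We call $r$ {\em admissible\/} if this fixed point is hyperbolic and its unstable space $E^u$ has dimension $2m+1$. The stable space is denoted by $E^s$. By Angenent and Fiedler~\cite{anfi}, the eigenvalues of $DP(r(0))$, repeated with their multiplicities, satisfy $\mu_0>|\mu_1|\geq|\mu_2|>|\mu_3|\geq|\mu_4|>\cdots$. Moreover, let $E_0$ be the eigenspace of $\mu_0$ and let $E_j$ be the real generalized eigenspace of $\{\mu_{2j-1},\mu_{2j}\}$. Then each nonzero element of $E_j$ has exactly $2j$ zeros, all simple.

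\begin{proposition}\label{prop-riccati}
For each $H>0$ there is an $R(H)$ such that, if $|h|\leq H$, every bounded entire solution of~\eqref{riccati} satisfies $|u|\leq R(H)$. Besides, if $r$ is admissible and $h=\cN(r)$, there is a smooth $T$-periodic solution $a>r$, and:
\begin{itemize}
\item[(i)] if $u(0)>r(0)$ on $S^1$, then $\|u-a\|_{[s]}\to0$ as $s\to\infty$;
\item[(ii)] every solution which is bounded on $(-\infty,t_0]$ satisfies $u\leq a$ there;
\item[(iii)] every solution $u\leq r$ which is bounded on $[t_0,\infty)$ equals $r$ there;
\item[(iv)] $z\leq2m$ on $E^u\setminus\{0\}$, and $z>2m$ on $E^s\setminus\{0\}$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $u$ be a bounded entire solution. Comparison with $y'=H-y^2$ gives $u\leq\sqrt H$. The spatial mean satisfies $\bar u'\leq H-\bar u^2$, so that boundedness forces $\bar u\geq-\sqrt H$. Thus the mean of $|u(t)|$ is at most $3\sqrt H$. For $s\leq1$, the heat semigroup at time $s$ maps $L^1$ to $L^\infty$ with norm at most $Cs^{-1/2}$. The variation of constants formula on intervals of length $s$ then gives
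\[
\sup|u|\leq C'\sqrt H\,\big(s^{-1/2}+s^{1/2}\sup|u|\big)+sH\,,
\]
and a small $s=s(H)$ yields the bound $R(H)$.

The function $v=u-r$ solves the periodic logistic equation $v_t=v_{xx}-2rv-v^2$, and $\mu_0>1$. This equation therefore has a unique positive periodic solution, which attracts all the positive solutions (see Hess~\cite{hess}, Section~28). Together with parabolic regularity, this gives $a$ and (i). For (ii), let $\hat u$ be the solution which starts at time $0$ from a large constant. Then $u(t)\leq\hat u(t+jT)$ for all large $j$, and the right-hand side tends to $a(t)$. For (iii), $v=r-u\geq0$ satisfies $v_t\geq v_{xx}-2rv$, so that it is either zero or unbounded.

It remains to prove (iv). The normalized backward iterates of a nonzero $v\in E^u=E_0\oplus\cdots\oplus E_m$ approach the unit sphere of some $E_j$ with $j\leq m$, and so $z(v)\leq2m$. Suppose that a nonzero $v\in E^s$ has $z(v)\leq2m$. After replacing it by an iterate, we may assume that its zeros are simple. After a small perturbation in $E^s$, we may also assume that its component in $E_{m+1}$ is not zero. Its normalized forward iterates then approach the unit sphere of $E_{m+1}$ and eventually have $2m+2$ zeros, against (Z1).
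\end{proof}

Let $P$ be a $C^1$ map, defined on an open subset of $X$, with a fixed point $e$. We say that a continuous map $\iota:S^{2m}\to X$ is an {\em unstable family\/} for $P$ if there are continuous maps $\iota^j:S^{2m}\to X$, $j\geq0$, with $\iota^0=\iota$, $P\circ\iota^{j+1}=\iota^j$, and $\iota^j\to e$ uniformly. The next result is a variant of the inclination lemma (see Hale and Lin~\cite{hali} for noninvertible maps).

\begin{proposition}\label{prop-insert}
Let $P$ and $G$ be $C^1$ maps which fix $e$. Assume that $e$ is hyperbolic for $P$, with $\dim E^u=d<\infty$, and that $DG(e)\,v\notin E^s$ for all $v\in E^u\setminus\{0\}$. Let $\iota$ be an unstable family for $P$ and let $\varepsilon>0$. Then, for all large $K$:
\begin{itemize}
\item[(i)] $e$ is hyperbolic for $Q=P^K\circ G$, with an unstable space of dimension $d$;
\item[(ii)] there is an unstable family $\tilde\iota$ for $Q$ with $\sup\|\tilde\iota-\iota\|\leq\varepsilon$.
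\end{itemize}
\end{proposition}
\begin{proof}
Take $e=0$. On $X=E^u\oplus E^s$ write $DP(0)=\diag(A,B)$ and $DG(0)=[G_{ij}]$, and use an equivalent maximum norm for which $\|A^{-1}\|<1$ and $\|B\|<1$. The hypothesis says that $G_{11}$ is invertible.

(i) For $s\in[0,1]$, let $L_s$ be obtained from $DQ(0)$ by multiplying its off-diagonal blocks by $s$. As $K\to\infty$,
\[
\diag(A^{-K},I)\,(\mu I-L_s)\longrightarrow
\begin{bmatrix}-G_{11}&-sG_{12}\\0&\mu I\end{bmatrix}
\]
uniformly for $|\mu|=1$ and $s\in[0,1]$, and the limit is invertible. Thus, for large $K$, all the operators $L_s$ are hyperbolic. Their unstable spaces have the dimension of that of $L_0=\diag(A^KG_{11},B^KG_{22})$, which is $d$.

(ii) An {\em $(\ell,\rho)$-graph\/} is the graph of an $\ell$-Lipschitz map, vanishing at $0$, from the closed ball of radius $\rho$ in $E^u$ to $E^s$. We say that a map {\em transforms\/} one graph into another if it takes a subset of the first homeomorphically onto the second. By the Lipschitz inverse function theorem, there are $\ell\geq1$ and $\rho_0>0$ such that $G$ transforms each $(1/\ell,\rho)$-graph with $\rho\leq\rho_0$ into an $(\ell,\rho/\ell)$-graph. After decreasing $\rho_0$, the usual graph transform estimates provide a $\Lambda>1$ such that $P$ transforms each $(\ell,\rho)$-graph with $\rho\leq\rho_0$ into an $(\ell,\min\{\Lambda\rho,\rho_0\})$-graph. They also show that, uniformly in the initial graph, the $k$-th transform has Lipschitz constant at most $1/\ell$ for large $k$, and that its vertical distance to the local unstable manifold of $P$ tends to $0$ as $k\to\infty$.

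Hence, for large $K$, the map $Q$ transforms each $(1/\ell,\rho)$-graph with $\rho\leq\rho_0$ into a $(1/\ell,\min\{2\rho,\rho_0\})$-graph. Likewise, $DQ(0)$ expands the vectors in the cone of slope $1/\ell$ around $E^u$ and takes them into the cone of slope $1/(2\ell)$. So $E^u$ is complementary to the stable space of $DQ(0)$, and its iterates converge to the unstable space, which must lie in the narrower cone. The local unstable manifold of $Q$ therefore contains a $(1/\ell,\rho)$-graph for some $\rho>0$. An iterate of $Q$ transforms it into a $(1/\ell,\rho_0)$-graph $\Gamma$.

Fix $j$, independently of $K$, such that $\iota^j$ takes values in the local unstable manifold of $P$ over the ball of radius $\rho_0$. For large $K$, the map $P^{K-j}\circ G$ transforms $\Gamma$ into a graph $\Gamma'$ over this ball. Let $\kappa(\zeta)$ be the point of $\Gamma'$ with the same $E^u$-component as $\iota^j(\zeta)$, and put $\tilde\iota=P^j\circ\kappa$. Then $\tilde\iota\to\iota$ uniformly as $K\to\infty$. By construction, $\tilde\iota$ is the image under an iterate of $Q$ of a continuous map into the local unstable manifold of $Q$, and so it is an unstable family for $Q$.
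\end{proof}

\begin{theorem}\label{th-example}
For every $m\geq1$ there is a function $h(t,x)$ which, together with its derivatives up to order two, is a uniform limit of smooth time-periodic functions, and which has the following property. The skew-product semiflow induced by~\eqref{riccati} over the hull $\W$ of $h$ has a minimal set $M$ whose fiber over $h$ admits no continuous injective map into $\R^{2m}$. In particular, $M$ has no global embedding in $\W\times\R^2$.
\end{theorem}
\begin{proof}
Fix $\lambda$ with $m^2<2\lambda<(m+1)^2$, put $\delta_n=2^{1-n}\lambda$, and take a dense sequence $(\zeta_n)$ in $S^{2m}$. Fix also a smooth function $\beta:\R\to[0,1]$ which equals $0$ for $t\leq0$ and $1$ for $t\geq1$. We glue two functions at time $s$ by setting
\[
u\,\#_s\,v=(1-\beta(t-s))\,u+\beta(t-s)\,v\,.
\]
If $\cN(u)=\cN(v)$ on $[s,s+1]$, then on this interval
\[
\cN(u\,\#_s\,v)-\cN(u)=\beta'\,(v-u)-\beta\,(1-\beta)\,(v-u)^2,
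\]
with $\beta$ and $\beta'$ evaluated at $t-s$. Hence there is a constant $C_0$ such that
\begin{equation}\label{glue}
\|\cN(u\,\#_s\,v)-\cN(u)\|_{[s]}\leq C_0\,\|v-u\|_{[s]}\quad\text{whenever }\|v-u\|_{[s]}\leq2\delta_0\,.
\end{equation}
Put $H=\lambda^2+4C_0\delta_0$ and $R=R(H)$.

We shall construct admissible functions $r_n$ with periods $T_n$. We write $h_n=\cN(r_n)$, $P_n$ for the period map, and $a_n$ for the solution given by Proposition~\ref{prop-riccati}. To start, take $r_0=-\lambda$ and $T_0=1$, so that $h_0=\lambda^2$ and $a_0=\lambda$. The linearization at $r_0$ is $\partial_{xx}+2\lambda$, and thus $r_0$ is admissible. Its local unstable manifold has dimension $2m+1$ and contains the constants slightly greater than $-\lambda$. A small sphere around one of them in this manifold provides an unstable family $\iota_0$ and an $\varepsilon>0$ such that
\begin{equation}\label{sphere}
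\iota_0(\zeta)>-\lambda+\varepsilon\ \text{ on }S^1,\qquad\|\iota_0(\zeta)-\iota_0(-\zeta)\|>2\varepsilon\qquad\text{for all }\zeta\in S^{2m}.
\end{equation}
The following properties will hold for every $n$, the last two for $n\geq1$:
\begin{itemize}
\item[(A1)] $r_n(0)=-\lambda$, and $\|a_n-r_n\|_{[\sigma_n]}\leq\delta_n$ for some $\sigma_n\in\R$;
\item[(A2)] $P_n$ has an unstable family $\iota_n$ with $\sup\|\iota_n-\iota_{n-1}\|\leq2^{-n}\varepsilon$;
\item[(A3)] $\|h_n-h_{n-1}\|_{C^2(\R\times S^1)}\leq2C_0\delta_{n-1}$.
\end{itemize}
Here the $C^2$ norms are maxima of the sup-norms of the derivatives. Note that (A3) implies $|h_n|\leq H$. Assume that the construction has been carried out up to $n$.

\smallskip\noindent\textbf{Step 1}: {\em an equation with only one bounded solution.} By (A2) and~\eqref{sphere}, $\iota_n(\zeta_n)>r_n(0)$. Hence there is an entire solution $\gamma$ of $\cN(u)=h_n$ with $\gamma(0)=\iota_n(\zeta_n)$ and
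\[
\lim_{s\to-\infty}\|\gamma-r_n\|_{[s]}=0\,,\qquad\lim_{s\to\infty}\|\gamma-a_n\|_{[s]}=0\,.
\]
By (A1), we can choose $s_-<-1$ and $s_+>1$ in $\sigma_n+T_n\Z$ such that $\|\gamma-a_n\|_{[s_-]}\leq2\delta_n$ and $\|\gamma-r_n\|_{[s_+]}\leq2\delta_n$. Define
\[
w=(a_n\,\#_{s_-}\,\gamma)\,\#_{s_+}\,r_n\,,
\]
so that $w(0)=\iota_n(\zeta_n)$. Let $u$ be a bounded entire solution of $\cN(u)=\cN(w)$. By Proposition~\ref{prop-riccati}~(ii), $u\leq w$ for $t\leq s_-$, and then for all $t$ by comparison. By part (iii), $u=w$ for $t\geq s_++1$. The strong maximum principle now gives $u\equiv w$. Interior estimates and a compactness argument then show that, for all large $L$,
\begin{equation}\label{squeeze}
\cN(u)=\cN(w)\ \text{ and }\ |u|\leq R\ \text{ on }[1-L,L]\quad\Longrightarrow\quad\|u-w\|_{[0]}\leq\delta_{n+1}/2\,.
\end{equation}

\smallskip\noindent\textbf{Step 2}: {\em the next periodic function.} Take a multiple $L=L_n$ of $T_n$, greater than $|s_\pm|+2$, such that~\eqref{squeeze} holds, $\|\gamma-r_n\|_{[-L]}\leq\delta_n$ and $\|\gamma-a_n\|_{[L]}\leq\delta_n$. The function
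\[
\tilde w=\big(r_n\,\#_{-3L}\,\gamma(\cdot+2L)\big)\,\#_{-L}\,w
\]
equals $r_n$ outside $[-3L,L]$ and equals $w$ on $[1-L,\infty)$. For an integer $K\geq L/T_n$, put $T_{n+1}=5L+KT_n$ and let $r_{n+1}$ be the $T_{n+1}$-periodic function with
\[
r_{n+1}(t)=\tilde w(t-4L)\quad\text{for }t\in[0,T_{n+1}]\,.
\]
It is smooth, and it agrees with $r_n$ on $[-L,L]$ and on $[5L,T_{n+1}]$. In each period, $h_{n+1}$ differs from $h_n$ only on the four gluing intervals, and~\eqref{glue} gives (A3).

We have $P_{n+1}=P_n^K\circ G$, where $G$ is the solution map of the new equation from time $0$ to time $5L$. The map $G$ does not depend on $K$ and it fixes $-\lambda$. By (Z1), its derivative at this point is injective and does not increase $z$. Proposition~\ref{prop-riccati}~(iv) thus shows that Proposition~\ref{prop-insert} applies. We fix $K$ so large that $r_{n+1}$ is admissible and (A2) holds.

Finally, $a_{n+1}(\cdot+4L)$ is bounded by $R$ and solves $\cN(u)=\cN(w)$ on $[1-L,L]$, while $r_{n+1}(\cdot+4L)=w$ there. By~\eqref{squeeze}, (A1) holds with $\sigma_{n+1}=4L$. This completes the induction.

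\smallskip\noindent\textbf{Step 3}: {\em the limit equation.} By (A3), $h_n$ converges in $C^2(\R\times S^1)$ to a function $h$ with $|h|\leq H$. Its hull $\W$ for this norm is an almost periodic minimal flow, and $f(\w,x,u,p)=\w(0,x)-u^2$ satisfies (C). Since $4L_n$ is a period of $h_n$, we have $h\cd(4L_n)\to h$ in $\W$. By (A2) and~\eqref{sphere}, $\iota_n$ converges uniformly to a continuous map $\iota$ with $\iota(\zeta)\neq\iota(-\zeta)$ for all $\zeta$.

Since $L_{n+1}\geq T_{n+1}>5L_n$, the sequence $(r_n)$ is eventually constant on each bounded time interval, and $h=h_{n+1}$ on $[0,5L_n]$. The limit of $(r_n)$ is an entire solution of~\eqref{riccati} bounded by $R$, and hence bounded in $X$. Thus there is a minimal set $M$. Let $u$ be the entire solution through any point of $M_h$. It is bounded by $R$, and~\eqref{squeeze} applied to $u(\cdot+4L_n)$ gives
\[
\|u(4L_n)-\iota_n(\zeta_n)\|\to0\quad\text{as }n\to\infty\,.
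\]
Every $\zeta\in S^{2m}$ is the limit of a subsequence of $(\zeta_n)$. Along it, the points $(h\cd(4L_n),u(4L_n))\in M$ converge to $(h,\iota(\zeta))$. Therefore $\iota(S^{2m})\subset M_h$. If $\chi:M_h\to\R^{2m}$ is continuous, the Borsuk--Ulam theorem provides a $\zeta$ with $\chi(\iota(\zeta))=\chi(\iota(-\zeta))$, so that $\chi$ is not injective.
\end{proof}

\end{document}
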